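\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathcal E}
\def\K{\mathcal K}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The mass constraint for KP type equations]
{The mass constraint for square integrable solutions of KP type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an equation of Kadomtsev-Petviashvili (KP) type with arbitrary dispersion,
we show that every weak $L^2$ solution with data in the Lorentz space $L^{4/3,1}$
has zero mass on almost every horizontal line, at every positive time.
For almost every time, $L^{3/2,1}$ is enough. Both spaces are optimal in the
Lorentz scale. For the KP-II equation we prove that data in $L^1\cap L^2$,
with no derivative, give a solution which is bounded and continuous at each
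positive time and has zero mass on every horizontal line.
\end{abstract}
\maketitle

\section{Introduction}
Adding weak transverse effects to a one-dimensional long wave model, as in
\cite{KP}, leads to the Cauchy problem
\begin{equation}\label{eq}
(u_t+uu_x-Lu_x)_x+u_{yy}=0,\qquad u(0,x,y)=\varphi(x,y).
\end{equation}
Here $u$ is real and $L$ is the Fourier multiplier in $x$ with a real, even,
measurable symbol $c(\xi)$. The basic examples are
\begin{equation}\label{power}
c(\xi)=\pm|\xi|^\alpha,\qquad \alpha>0,
\end{equation}
with $c(\xi)=\xi^2$ for KP-II and $c(\xi)=-\xi^2$ for KP-I. Solving \eqref{eq}
for $u_t$ produces the term $\partial_x^{-1}u_{yy}$, which suggests the constraint
\begin{equation}\label{mass}
\lim_{a\to-\infty,\ b\to+\infty}\ \int_a^b u(t,x,y)\,dx=0 .
\end{equation}
The integral form of the equation requires no such condition. Let $S(t)$ be the
multiplier $e^{it\omega}$, where $\omega(\xi,\eta)=\xi c(\xi)-\eta^2/\xi$. By a
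\emph{weak solution} we mean a bounded, weakly continuous map
$u:[0,T]\to L^2(\R^2)$ such that, for all $t$,
\begin{equation}\label{duh}
u(t)=S(t)\varphi-\partial_x\int_0^tS(t-s)h(s)\,ds,\qquad h=\tfrac12u^2 .
\end{equation}
This is read on the Fourier side, where $\widehat h$ is bounded. It is the
integrated form of the ordinary differential equation that \eqref{eq} imposes on
$\widehat u$ for $\xi\neq0$.

For the integrable equations, the fact that the flow creates \eqref{mass} by
itself was studied by inverse scattering in \cite{AV,BPP,FS}. The general result
is due to Molinet, Saut and Tzvetkov \cite{MST}. They obtain \eqref{mass} for all
$t>0$ and all $y$ when $c$ is given by \eqref{power} and
$$
\alpha>\tfrac12,\qquad \varphi\in L^1\cap H^{2,0},\qquad u\in C([0,T];H^{2,0}),
$$
where $H^{r,0}=\{f:\ (1+|\xi|)^r\widehat f\in L^2\}$. They also point out a
smoothing effect: for KP-II such a solution becomes continuous in $(x,y)$.
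Linares, Pilod and Saut \cite[Section 2.4]{LPS} state the linear result for
$\alpha>0$ and correct a claim of \cite{MST} on the boundedness of the fundamental
solution, but keep the hypotheses above in the nonlinear case. We know of no
later weakening of these hypotheses. Recently Chen \cite{C} has treated KP-II
with data in $L^1\cap L^2$, and in some larger classes, by inverse scattering;
his theorems concern the large time behaviour in $L^2$.

Our purpose is to determine which of the hypotheses are needed. We find that the
dispersion and the regularity play no role in \eqref{mass} for almost every $y$.
It holds at every positive time, for any symbol and any weak solution, as soon as
$\varphi\in L^2\cap L^{4/3,1}$. It holds at almost every time as soon as
$\varphi\in L^2\cap L^{3/2,1}$. These statements are false in $L^{4/3}$ and
$L^{3/2}$ respectively (Theorems \ref{lin} and \ref{nonlin}). To reach every $y$
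for integrable data and the symbols \eqref{power}, any regularity
$r>1-\alpha/2$, $r\geq 0$, is enough (Theorem \ref{every}). Finally, for KP-II we
prove the whole conclusion of \cite{MST}, continuity included, for Bourgain's
solutions with data in $L^1\cap L^2$ (Theorem \ref{kp2}). This last result is the
hardest one, since two derivatives have to be recovered from the oscillations in
the nonlinear term.

General KP type equations are treated in Section 2 and the KP-II equation in
Section 3. Section 4 is devoted to KP-BBM type equations and Section 5 to three
space dimensions.

The letters $N,N_i,K$ denote elements of $2^{\Z}$. We fix an even smooth function
$\phi$ supported in $\frac12\le|\xi|\le2$ with $\sum_N\phi(\xi/N)=1$ for
$\xi\ne0$, and set $P_N=\phi(D_x/N)$. We write $\|\cdot\|_p$ for the $L^p$ norm
and $\langle x\rangle=(1+x^2)^{1/2}$. We denote by $\E$ the Banach space of
bounded continuous functions on $\R^2$ which tend to zero as $|x|\to\infty$ for
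each fixed $y$. Exponents $C$ are absolute constants which may change from line
to line.

\section{KP type equations}
\subsection{The linear case}
We say that $f\in L^2(\R^2)$ has \emph{zero mass} if it satisfies \eqref{mass}
for almost every $y$.

\begin{theo}\label{lin}
Let $c$ be arbitrary and $\varphi\in L^2(\R^2)$.
\begin{enumerate}
\item[(i)] If $\varphi\in L^{4/3,1}$, then $S(t)\varphi$ has zero mass for every
$t\ne0$.
\item[(ii)] If $\varphi\in L^{3/2,1}$, then $S(t)\varphi$ has zero mass for almost
every $t$.
\end{enumerate}
For the symbols \eqref{power} both conditions are optimal.
\begin{enumerate}
\item[(iii)] Given $t\neq0$, there is a real
$\varphi\in H^\infty\cap\bigcap_{q>1}L^{4/3,q}$ such that
\begin{equation}\label{div}
\lim_{b\to+\infty}\int_0^bS(t)\varphi(x,y)\,dx=+\infty\qquad\text{for all }y .
\end{equation}
\item[(iv)] There is a real $\varphi\in H^\infty\cap\bigcap_{q>1}L^{3/2,q}$ for
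which \eqref{div} holds for all $t$.
\end{enumerate}
\end{theo}

\begin{rem}
For data in $L^p\cap L^2$, $1\le p\le2$, the constraint is therefore guaranteed
at every $t\ne0$ exactly when $p<4/3$, and at almost every $t$ exactly when
$p<3/2$.
\end{rem}

We start with a frequency localized version of the computation of the fundamental
solution in \cite{Sa,MST}.

\begin{lem}\label{ker}
Let $a\in C_c^\infty(\R\setminus\{0\})$ and $t\ne0$. Then $a(D_x/N)S(t)$ maps
$L^1$ to $\E$ with norm $O(N^{3/2}|t|^{-1/2})$. For the symbols \eqref{power} the
norm is also $O(N^{1-\alpha/2}|t|^{-1})$.
\end{lem}

\begin{proof}
After the Gaussian integration in $\eta$, the convolution kernel is a constant
multiple of
\begin{equation}\label{kernel}
|t|^{-1/2}\int_\R a(\xi/N)|\xi|^{1/2}e^{-i\frac\pi4{\rm sgn}(t\xi)}
e^{it\xi c(\xi)}e^{i\xi(x+y^2/4t)}\,d\xi .
\end{equation}
It belongs to $\E$ by the Riemann-Lebesgue lemma, and $\E\star L^1\subset\E$ by
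dominated convergence. The first bound follows by taking absolute values. The
second is van der Corput's lemma, since the second derivative of the phase has
size $|t|N^{\alpha-1}$.
\end{proof}

The next lemma shows that only low frequencies matter.

\begin{lem}\label{crit}
Let $f\in L^2(\R^2)$ and suppose that
$\sum_{N\le1}\|\partial_x^{-1}P_Nf(\cdot,y)\|_{L^\infty_x}<\infty$ for almost
every $y$. Then $f$ has zero mass.
\end{lem}

\begin{proof}
For almost every $y$ we have $f(\cdot,y)\in L^2(\R)$. The functions
$\partial_x^{-1}P_Nf(\cdot,y)$, $N\le1$, and $\partial_x^{-1}P_{>1}f(\cdot,y)$
then lie in $H^1(\R)$, so they vanish at infinity. Their sum converges uniformly.
It is thus a primitive of $f(\cdot,y)$ which vanishes at $\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}]
Let $\K(\rho,f)=\inf\{\|f_1\|_1+\rho\|f_2\|_2:\ f=f_1+f_2\}$. We use the identity
$(L^1,L^2)_{\theta,q}=L^{p,q}$, $1/p=1-\theta/2$, in the following form
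\cite[Chapters 3 and 5]{BL}. Let $(\rho_j)$ be an increasing geometric sequence.
If $f\in L^{p,1}$, then $\sum\rho_j^{-\theta}\K(\rho_j,f)<\infty$. If
\begin{equation}\label{J}
\|\varphi_j\|_1+\rho_j\|\varphi_j\|_2\lesssim\rho_j^\theta,
\end{equation}
then $\sum_{j\ge1}j^{-1}\varphi_j\in L^{p,q}$ for every $q>1$. The values
$\theta=1/2$ and $\theta=2/3$ correspond to $p=4/3$ and $p=3/2$.

(i) Set $T_N(t)=\partial_x^{-1}P_NS(t)$. Lemma \ref{ker} and Bernstein's
inequality in $x$ give
\begin{equation}\label{TN}
\|T_N(t)f\|_\infty\lesssim N^{1/2}|t|^{-1/2}\|f\|_1,\qquad
\|T_N(t)f\|_{L^2_yL^\infty_x}\lesssim N^{-1/2}\|f\|_2 .
\end{equation}
For fixed $t\neq0$ and a bounded interval $J$ we deduce
$$
\sum_{N\le1}\|T_N(t)\varphi\|_{L^2_y(J;L^\infty_x)}
\lesssim\sum_{N\le1}N^{1/2}\K(N^{-1},\varphi)<\infty ,
$$
and Lemma \ref{crit} applies.

(ii) The one-dimensional Strichartz estimate reads
$\|e^{it\partial_y^2/\xi}f\|_{L^4_tL^\infty_y}\lesssim|\xi|^{1/4}\|f\|_{L^2_y}$.
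Integrating in $\xi$ and using the Cauchy-Schwarz inequality, we get
$\|T_N(t)f\|_{L^4_tL^\infty_{x,y}}\lesssim N^{-1/4}\|f\|_2$. Hence, on a compact
interval $I$ not containing $0$,
$$
\sum_{N\le1}\|T_N(t)\varphi\|_{L^4_t(I;L^\infty_{x,y})}
\lesssim\sum_{N\le1}N^{1/2}\K(N^{-3/4},\varphi)<\infty .
$$
So Lemma \ref{crit} applies for almost every $t$.

(iii) Choose $A\ne0$ with $\widehat A\in C_c^\infty(\R\setminus\{0\})$ even and
nonnegative, so that $A(0)>0$. For $\lambda=2^{-j}$ let
$$
\varphi_j=-S(-t)\partial_x\big[A(\lambda x)e^{-y^2/4}\big],\qquad
\varphi=\sum_{j\ge1}j^{-1}\varphi_j .
$$
Every Sobolev norm of $\varphi_j$ is $O(\lambda^{1/2})$. The Fourier transform of
$\varphi_j$ in $x$ is
$$
-e^{-i\xi y^2/4t}\cdot\widehat{A'}(\xi/\lambda)\,(1-it/\xi)^{-1/2}
\exp\Big(-\frac{\xi^2y^2}{4t(t+i\xi)}\Big).
$$
The first factor is a translation in $x$. The rest is supported in
$|\xi|\sim\lambda$, and its $n$-th derivative in $\xi$ is
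$O(\lambda^{1/2-n}\langle\lambda y\rangle^{-2})$. Thus
$\|\varphi_j(\cdot,y)\|_{L^1_x}\lesssim\lambda^{1/2}\langle\lambda y\rangle^{-2}$
and $\|\varphi_j\|_1\lesssim\lambda^{-1/2}$. This is \eqref{J} with
$\rho_j=\lambda^{-1}$ and $\theta=1/2$. Finally,
$$
e^{y^2/4}\int_0^bS(t)\varphi\,dx=\sum_j\frac{A(0)-A(2^{-j}b)}{j}
=A(0)\sum_{2^j\le b}\frac1j+O(1)\longrightarrow+\infty .
$$

(iv) Take instead $\varphi_j=-\partial_x[A(\lambda x)e^{-\lambda y^2/4}]$. Then
$\|\varphi_j\|_1\lesssim\lambda^{-1/2}$ and the Sobolev norms are
$O(\lambda^{1/4})$, so \eqref{J} holds with $\rho_j=\lambda^{-3/4}$ and
$\theta=2/3$. The function $S(t)[A(\lambda x)e^{-\lambda y^2/4}]$ equals
$$
\frac1{2\pi}\int\widehat A(\xi)e^{i\lambda x\xi+it\lambda\xi c(\lambda\xi)}
(1+it/\xi)^{-1/2}\exp\Big(-\frac{\lambda y^2}{4(1+it/\xi)}\Big)d\xi .
$$
For fixed $t$ and $y$ this is $A_t(\lambda x)+O(\lambda)$ uniformly in $x$, where
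$A_t$ is the real Schwartz function with
$\widehat{A_t}=(1+it/\xi)^{-1/2}\widehat A$. Since
${\rm Re}\,(1+it/\xi)^{-1/2}>0$, we have $A_t(0)>0$, and we conclude as in (iii).
\end{proof}

\subsection{The nonlinear case}
The nonlinear term never contributes to the mass.

\begin{theo}\label{nonlin}
Let $c$ be arbitrary and let $u$ be a weak solution of \eqref{eq} with
$\varphi\in L^2$. Then $u(t)-S(t)\varphi$ has zero mass for every $t\in[0,T]$.

Consequently $u(t)$ has zero mass for every $t\in(0,T]$ if $\varphi\in L^{4/3,1}$,
and for almost every $t$ if $\varphi\in L^{3/2,1}$. For the data of Theorem
\ref{lin} (iii) and (iv), every weak solution violates \eqref{mass} for almost
every $y$, at the given time and at all times respectively.
\end{theo}

\begin{rem}
The last statement is not empty. For $c(\xi)=|\xi|^\alpha$, $4/3<\alpha\le6$,
all real $L^2$ data have a global solution \cite{B,H}.
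\end{rem}

For integrable data, a little regularity removes the exceptional lines.

\begin{theo}\label{every}
Let $c$ be given by \eqref{power} and $\varphi\in L^1\cap L^2$. Let
$u\in L^\infty(0,T;H^{r,0})$ be a weak solution, where $r\ge0$ and $r>1-\alpha/2$.
Then for every $t\in(0,T]$ there is $V(t)\in\E$ with $u(t)=\partial_xV(t)$.

If moreover $r>2-\alpha/2$, then $u(t)-S(t)\varphi$ is bounded and continuous,
and so is $u(t)$ when $\alpha\ge2$.
\end{theo}

Thus \eqref{mass} holds for every $y$, the integral over $[a,b]$ being
$V(t,b,y)-V(t,a,y)$. When $\alpha>2$ this covers all weak solutions.

\begin{rem}
For $\alpha<2$ the continuity of $u(t)$, which is included in the statement of
\cite{MST}, may fail. Suppose that $S(t)\varphi$ were continuous for all
$\varphi\in L^1\cap H^{2,0}$. The closed graph theorem would give
$|S(t)\varphi(0,0)|\lesssim\|\varphi\|_1+\|\varphi\|_{H^{2,0}}$. Write the kernel
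\eqref{kernel} of $P_NS(t)$ as $H_N(x+y^2/4t)$, take
$$
\varphi=n^{-1}{\bf 1}_{[0,n]}(y)\,(P_Nf)(x-y^2/4t),\qquad f\in\mathcal S(\R),
$$
and let $n\to\infty$. We get $|\int H_N(-x)f(x)dx|\lesssim\|f\|_1$ uniformly in
$N$. But stationary phase gives $\|H_N\|_\infty\sim N^{1-\alpha/2}$ for large $N$.
Hence some $S(t)\varphi$ is not continuous, and by Theorem \ref{every} neither is
$u(t)$ for a solution in $C([0,T];H^{2,0})$ with this datum.
\end{rem}

\begin{proof}[Proof of Theorems \ref{nonlin} and \ref{every}]
Set $V_N=\partial_x^{-1}P_Nu$. By \eqref{duh},
\begin{equation}\label{VN}
V_N(t)=T_N(t)\varphi-W_N(t),\qquad W_N(t)=\int_0^tS(t-s)P_Nh(s)\,ds .
\end{equation}
Since $h$ is bounded in $L^1$, Lemma \ref{ker} and dominated convergence give
\begin{equation}\label{Wlow}
W_N(t)\in\E,\qquad \|W_N(t)\|_\infty\lesssim N^{3/2}.
\end{equation}
So Lemma \ref{crit} applies to $u(t)-S(t)\varphi$. Together with Theorem
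\ref{lin}, this proves Theorem \ref{nonlin}.

Under the assumptions of Theorem \ref{every}, Lemma \ref{ker} yields
\begin{equation}\label{Tall}
\|T_N(t)\varphi\|_\infty\lesssim\min(N^{1/2}t^{-1/2},N^{-\alpha/2}t^{-1}).
\end{equation}
As $P_N[(P_{\le N/16}u)^2]=0$, we have
$\|P_Nh\|_1\lesssim\|u\|_2\|P_{>N/16}u\|_2\lesssim N^{-r}$. Hence, for $N\ge2$,
\begin{equation}\label{Whigh}
\|W_N(t)\|_\infty\lesssim N^{-r}\int_0^T
\min\Big(\frac{N^{3/2}}{\tau^{1/2}},\frac{N^{1-\alpha/2}}{\tau}\Big)d\tau
\lesssim N^{1-\frac\alpha2-r}\log N .
\end{equation}
Therefore $V(t)=\sum_NV_N(t)$ converges in $\E$, and $\partial_xV(t)=u(t)$. If
$r>2-\alpha/2$, the series $\sum_N\partial_xW_N(t)$ also converges uniformly.
Finally, for $\alpha\ge2$ and $t\neq0$ the kernel of $S(t)$ is bounded and
continuous (\cite{MST}, \cite[Section 2.4]{LPS}), hence so is $S(t)\varphi$.
\end{proof}

\section{The KP-II equation}
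In this section $\omega=\xi^3-\eta^2/\xi$. For real $\varphi\in L^2$, the global
solution of Bourgain \cite{B} belongs to $C([0,T];L^2)\cap L^4((0,T)\times\R^2)$
for all $T$. Indeed it lies locally in a space $X^{0,b}$ with $b>1/2$, which
embeds in $L^4$; see also \cite[Theorem 1.6 and Sections 3, 4]{H}. The following
result therefore applies to it.

\begin{theo}\label{kp2}
Let $\varphi\in L^1\cap L^2$ and let $u\in L^4((0,T)\times\R^2)$ be a weak
solution of the KP-II equation. For every $t\in(0,T]$, the function $u(t)$ is
bounded and continuous on $\R^2$ and is the $x$ derivative of an element of $\E$.
In particular
$$
\int_{-\infty}^\infty u(t,x,y)\,dx=0\qquad\text{for all }y\in\R,\ t\in(0,T],
$$
as an improper Riemann integral. Moreover, for an absolute constant $\gamma>0$,
\begin{equation}\label{gain}
\sup_{N\ge1}N^\gamma\|P_N(u(t)-S(t)\varphi)\|_\infty<\infty .
\end{equation}
\end{theo}

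\begin{rem}
The proof uses the absence of three-wave resonances, and does not apply to KP-I.
For that equation Theorem \ref{every} gives a continuous primitive when $r>0$ and
a continuous solution when $r>1$. We do not claim that these two thresholds are
optimal.
\end{rem}

By \eqref{Whigh} the norm in \eqref{gain} is $O(N\log N)$. A first integration by
parts in time reduces this to a power of $\log N$, and a second one gives
\eqref{gain}. This is the normal form method of Shatah \cite{Sh}, which was
iterated for KdV in \cite{BIT} and used for KP-II in, for instance, \cite{dS}.
To run it in $L^1$ and $L^\infty$ we decompose according to the slope $\eta/\xi$,
as the Galilean invariance suggests; see \cite{KL} for such decompositions in an
$L^2$ setting.

\subsection{A multilinear dispersive estimate}
Write $\zeta_i=(\xi_i,\eta_i)$, $k_i=\eta_i/\xi_i$ and $q_i=k_i-k_0$. For $n=2,3$
set
$$
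\Lambda_\sigma(f_0,\dots,f_n)=(2\pi)^{-2n}\int_{\zeta_0+\dots+\zeta_n=0}
\sigma\,\prod_{i=0}^n\widehat{f_i}(\zeta_i),
$$
so that $\Lambda_1=\int f_0\cdots f_n$. We call $\sigma$ a \emph{bump} with
frequencies $N_0,\dots,N_n$ and widths $w_1,\dots,w_n\ge N_0$ if, on the domain
of integration,
$$
\sigma=\Sigma(\xi_0/N_0,\dots,\xi_n/N_n,\ q_1/w_1,\dots,q_n/w_n).
$$
Here $\Sigma$ is smooth, is supported in a fixed compact subset of
$(\R\setminus\{0\})^{n+1}\times\R^n$, and has $C^{16}$ norm $O(1)$. To a bump we
attach the number
$$
\Gamma=2+\max_i\,(N_i,\,N_i^{-1},\,w_i).
$$
In our applications one of the $\widehat{f_i}$ is bounded with compact support,
and the other $f_i$ are in $L^1$ or $L^2$. For a bump the integral is then over a
compact set and converges absolutely. We assume this in the next lemma.

\begin{lem}\label{mult}
Let $\sigma$ be a bump, $F\in L^1$, $\tau\ne0$ and $f_0=S(\tau)F$.
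If $\sum_{i=1}^n1/p_i=1$ and $1\le r_i\le p_i\le\infty$, then
\begin{equation}\label{Ma}
|\Lambda_\sigma(f_0,\dots,f_n)|\lesssim|\tau|^{-1}\|F\|_1
\prod_{i=1}^n(N_i^2w_i)^{\frac1{r_i}-\frac1{p_i}}\|f_i\|_{r_i}.
\end{equation}
If all $r_i\in\{1,2\}$ and at least one of them equals $2$, then
\begin{equation}\label{Mb}
|\Lambda_\sigma(f_0,\dots,f_n)|\lesssim\Gamma^C|\tau|^{-1/2}\|F\|_1
\prod_{i=1}^n\|f_i\|_{r_i}.
\end{equation}
\end{lem}

When we use \eqref{Ma}, we take $r_i=p_i$ unless we say otherwise.

\begin{proof}
Take $\beta\in C_c^\infty(\R)$ with $\sum_{j\in\Z}\beta(\cdot-j)=1$. Take
$a\in C_c^\infty(\R\setminus\{0\})$ with $a(\xi_0/N_0)=1$ on the support of
$\sigma$. Let $\Pi_j$ be the multiplier $a(\xi/N_0)\beta(k/N_0-j)$, where
$k=\eta/\xi$. We claim that
\begin{equation}\label{Y}
\sup_y\sum_j\|\Pi_jf_0(\cdot,y)\|_{L^\infty_x}\lesssim|\tau|^{-1}\|F\|_1 .
\end{equation}
It is enough to prove this for the kernels $G_j$ of $\Pi_jS(\tau)$, and by scaling
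we may assume $N_0=1$. The substitution $\eta\mapsto\eta+j\xi$ gives
$$
G_j(x,y)=G_0(x+jy-j^2\tau,\ y-2j\tau).
$$
Since $\det\nabla^2\omega=-12$, stationary phase gives
$|G_0|\lesssim\langle\tau\rangle^{-1}$. For $|y|\gg\langle\tau\rangle$,
integration by parts in $\eta$ gives $|G_0|\lesssim|y|^{-3}$. Hence
$$
\sum_j\|G_j(\cdot,y)\|_{L^\infty_x}\lesssim\frac1{\langle\tau\rangle}
\sum_j\Big\langle\frac{y-2j\tau}{\langle\tau\rangle}\Big\rangle^{-2}
\lesssim\frac1{|\tau|},
$$
which proves \eqref{Y}.

Now replace $f_0$ by $\sum_j\Pi_jf_0$. In the $j$-th term we may multiply $\Sigma$
by a smooth cutoff to $|k_0/N_0-j|\lesssim1$. Put $w_0=N_0$. In the independent
variables
$$
\xi_i/N_i,\qquad (\eta_i-jN_0\xi_i)/(N_iw_i),\qquad 0\le i\le n,
$$
the product has bounded support and bounded $C^{16}$ norm, uniformly in $j$,
because $w_i\ge N_0$. Its inverse Fourier transform is therefore bounded by a
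constant times
$$
\prod_{i=0}^n\rho_{N_i}(x_i+jN_0y_i)\,\rho_{N_iw_i}(y_i),\qquad
\rho_\lambda(x)=\lambda\langle\lambda x\rangle^{-2}.
$$
Let $f^*_{i,j}$ be the convolution of the $i$-th factor with $|f_i|$ if $i\ge1$,
and with $|\Pi_jf_0|$ if $i=0$. Then
$$
|\Lambda_\sigma(f_0,\dots,f_n)|\lesssim\sum_j\int_{\R^2}\prod_{i=0}^nf^*_{i,j}.
$$
The functions $f^*_{0,j}$ satisfy the bound \eqref{Y}. For $i\ge1$, Young's
inequality in $x$ gives
$$
\|f^*_{i,j}(\cdot,y)\|_{L^{p_i}_x}\lesssim N_i^{\frac1{r_i}-\frac1{p_i}}
\big(\rho_{N_iw_i}\star\|f_i\|_{L^{r_i}_x}\big)(y).
$$
The right-hand side does not depend on $j$, and its $L^{p_i}_y$ norm is bounded by
the $i$-th factor in \eqref{Ma}. We apply H\"older's inequality in $x$, sum in
$j$, and apply H\"older's inequality in $y$. This proves \eqref{Ma}.

For \eqref{Mb}, say $r_n=2$. In the $j$-th term we may first restrict
$\widehat{f_n}$ to $|k_n-jN_0|\lesssim w_n$, so that
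$\sum_j\|f^*_{n,j}\|_2^2\lesssim(w_n/N_0)\|f_n\|_2^2$. From \eqref{Y} and
$\|\Pi_jf_0\|_\infty\lesssim N_0^3\|F\|_1$ we get
$$
\sup_y\sum_j\|f^*_{0,j}(\cdot,y)\|^2_{L^\infty_x}
\lesssim N_0^3|\tau|^{-1}\|F\|_1^2 .
$$
We argue as before with $p_1=p_n=2$ (and $p_2=\infty$ if $n=3$), using the
Cauchy-Schwarz inequality for the sum in $j$.
\end{proof}

When $\zeta_0+\zeta_1+\zeta_2=0$, the resonance identity of \cite{B} can be written
\begin{equation}\label{res}
\sum_{i=0}^2\omega(\zeta_i)=\xi_0\xi_1\xi_2(3+\kappa^2),\qquad
\kappa=\frac{k_1-k_2}{\xi_0}=\frac{k_2-k_0}{\xi_1}=\frac{k_0-k_1}{\xi_2}.
\end{equation}
Put $\mu(\kappa)=(3+\kappa^2)^{-1}$ and let $m$ be the symmetric symbol
$\mu(\kappa)$. Suppose that $|\xi_i|\sim N_i$ and let $M=\max N_i$. We decompose
dyadically in $\kappa$, using the expression for $\kappa$ whose denominator has
size $M$. If $|\kappa|\lesssim2^l$, all differences of slopes are $O(2^lM)$. So in
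this region
\begin{equation}\label{dec}
m=\sum_{l\ge0}4^{-l}\sigma_l,\qquad \sigma_l\text{ a bump with widths }2^lM,
\end{equation}
whichever of the three variables is given the label $0$.

We also have $\int_{|\xi_0|\sim N_0}m\,d\zeta_0\lesssim N_0^2M$ when either
$\zeta_1$ or $\zeta_2$ is fixed, since $d\zeta_0=|\xi_0|\,d\xi_0\,dk_0$. By Schur's
test, functions with these frequencies satisfy
\begin{equation}\label{schur}
|\Lambda_m(f_0,f_1,f_2)|\lesssim N_0^2M\,\|\widehat{f_0}\|_\infty\|f_1\|_2\|f_2\|_2 .
\end{equation}

\subsection{The first normal form}
We begin the proof of Theorem \ref{kp2}. Implicit constants may depend on $T$ and
on the norms of $\varphi$ and $u$. We know that $\|h(s)\|_1\lesssim1$, that
$h\in L^2((0,T)\times\R^2)$ and that $\|V_K(s)\|_2\lesssim K^{-1}$. Set
$v_K(s)=\|V_K(s)\|_\infty$. The bounds \eqref{Wlow}, \eqref{Tall} and \eqref{Whigh},
whose proofs are valid for $r=0$, give
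\begin{equation}\label{v1}
v_K(s)\lesssim s^{-2/3}\min\big(K^{1/2},\log(2+K)\big).
\end{equation}

Let $N$ be large. Take a real $F$ with $\|F\|_1\le1$ and
$\widehat F\in C_c^\infty$, and set $g(s)=S(s-t)P_NF$. By duality it suffices to
estimate, uniformly in $F$,
$$
I=\int_{\R^2}F\,P_N(u(t)-S(t)\varphi)=\int_0^t\!\!\int_{\R^2}g_x\,h .
$$
We have $\partial_s\widehat g=i\omega\widehat g$ and
$\partial_s\widehat{V_K}=i\omega\widehat{V_K}-\widehat{P_Kh}$. Hence, by
\eqref{res},
$$
\frac d{ds}\Lambda_m(g,V_{N_1},V_{N_2})=-\int g_x\,P_{N_1}u\,P_{N_2}u
-\Lambda_m(g,P_{N_1}h,V_{N_2})-\Lambda_m(g,V_{N_1},P_{N_2}h).
$$
All these integrals converge absolutely, since $\widehat g$ has compact support
and the other entries are in $L^2$. Integrating in $s$ and summing, we find
\begin{equation}\label{NF}
I=\sum_{N_1,N_2}\Big(\tfrac12B(0)-\tfrac12B(t)-D\Big),
\end{equation}
where
$$
B(s)=\Lambda_m(g,V_{N_1},V_{N_2})(s),\qquad
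D=\int_0^t\Lambda_m(g,P_{N_1}h,V_{N_2})\,ds .
$$
The estimates below show that the series converges absolutely. In a nonzero term,
the two largest of $N,N_1,N_2$ are comparable to their maximum $M$.

\smallskip
\noindent{\bf The times close to $t$.}
The factor $(t-s)^{-1}$ given by \eqref{Ma} is not integrable, and we deal with
this once and for all. Each symbol below is split into multiples of bumps with
$\Gamma\ge N$, of which $O(\log^CX)$ have $\Gamma\le X$. The coefficients and the
relevant $L^1$ or $L^2$ norms are $O(\Gamma^C)$, and one of the entries
$f_1,\dots,f_n$ is always $u$ or some $V_K$. By \eqref{Mb}, if $C_0$ is a large
absolute constant, the times $t-s\le\Gamma^{-C_0}$ contribute $O(\Gamma^{-1})$ for
each bump, hence $O(N^{-1/2})$ in total. We omit these contributions whenever we
integrate \eqref{Ma} up to $s=t$. On the remaining times the integral of
$(t-s)^{-1}$ is $O(\log\Gamma)$.

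\smallskip
\noindent{\bf Three small contributions.}
For $B(0)$ we may assume $N_1\ge N_2$, so that $N_1\sim M$. We use \eqref{dec} and
\eqref{Ma} with $(p_1,p_2)=(1,\infty)$ and $r_2=2$ or $r_2=1$. This gives
$|B(0)|\lesssim t^{-1}\min(M^{-1/2},N_2)$, and the sum is
$O(t^{-1}N^{-1/2}\log N)$.

Next let $M>N^4$, so that $N_1\sim N_2\sim M$. By \eqref{schur},
$|B(t)|\lesssim N^2/M$. By \eqref{schur} and \eqref{Ma} with $p_1=p_2=2$,
$$
|D|\lesssim\int_0^t\min\Big(N^2,\frac1{M(t-s)}\Big)\|h(s)\|_2\,ds\lesssim NM^{-1/2}.
$$
These terms sum to $O(N^{-1})$.

Finally consider $D$ when $N_1\le1$, so that $N_2\sim N$. With $p_1=p_2=2$ and
$r_1=1$, \eqref{Ma} gives $|D|\lesssim N_1N^{-1/2}\log(N/N_1)$. The sum is
$O(N^{-1/2}\log N)$.

\smallskip
\noindent{\bf The other terms.}
From now on $M\le N^4$, and $N_1>1$ in $D$. With $(p_1,p_2)=(1,\infty)$ we get
\begin{equation}\label{D}
|D|\lesssim\sum_{l\geq0}4^{-l}\int_{0<s<t-\Gamma^{-C_0}}\frac{v_{N_2}(s)}{t-s}\,ds .
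\end{equation}
For $B(t)$, let $\{a,b\}=\{1,2\}$. By \eqref{VN}, $V_{N_a}(t)$ is a superposition
of free waves with $L^1$ data. We apply Lemma \ref{mult} with $\zeta_a$ as the
variable labelled $0$, putting $g(t)=P_NF$ in $L^1$ and $V_{N_b}(t)$ in $L^\infty$.
This yields
\begin{equation}\label{B}
|B(t)|\lesssim\Big(\frac1{tN_a}+\log\big(N+N_1^{-1}+N_2^{-1}\big)\Big)v_{N_b}(t).
\end{equation}
We choose $N_a\ge N_b$, insert \eqref{v1} in \eqref{D} and \eqref{B}, and sum. The
result is $|I|\lesssim t^{-2}\log^4N$, uniformly for $t\in(0,T]$. Thus
$\|P_Nu(t)\|_\infty\lesssim t^{-2}\log^4N$, and \eqref{v1} is improved at high
frequencies:
\begin{equation}\label{v2}
v_K(s)\lesssim s^{-2}\min(K^{1/2},K^{-1/2}).
\end{equation}

\subsection{The second normal form}
We now fix $t$ and let constants depend on it. Let $R\sim N^\delta$ be dyadic,
where $\delta>0$ is a small absolute constant, and let $s_0=R^{-1/10}$. For large
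$N$ we have $s_0<t/2$, and by \eqref{v2}
\begin{equation}\label{v3}
v_K(s)\lesssim\nu_K:=R^{1/5}\min(K^{1/2},K^{-1/2}),\qquad s_0\le s\le t .
\end{equation}
We call a quantity \emph{negligible} if it is $O(N^{-\gamma})$ for some
$\gamma>0$ depending only on $\delta$. We have to show that $I$ is negligible.

In \eqref{B} we take $N_a\ge N_b$ if $\min(N_1,N_2)<1/R$, and $N_a\le N_b$
otherwise. By \eqref{v2} the terms $B(t)$ then sum to
$O((R^{-1/2}+RN^{-1/2})\log^CN)$.

In \eqref{D} the times $s<s_0$ contribute $O(s_0^{1/3}\log^CN)$, by \eqref{v1}.
For $s\ge s_0$ the frequencies $N_2\notin[1/R,R]$ contribute
$O(R^{-3/10}\log^CN)$, by \eqref{v3}. If $N_2\in[1/R,R]$, then $M\sim N$. The part
of $m$ where $|q_2|\gtrsim RN$ then has a decomposition \eqref{dec} with
$2^l\gtrsim R$, and is negligible as well. Take $\psi\in C_c^\infty(\R)$ equal to
$1$ on $[-1,1]$ and set, for $i=2,3$,
$$
\chi_i=\psi\Big(\frac{q_i}{RN}\Big)\sum_{1/R\le K\le R}\phi(\xi_i/K),\qquad
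b_i=\frac1{\xi_i}\,\mu\Big(\frac{q_i}{\xi_0+\xi_i}\Big).
$$
What is left of $\sum D$ is the part with symbol $\chi_2m$ and $s\geq s_0$.

In this part we write $h=\frac12u\cdot u$, with frequencies $\zeta_1$ and
$\zeta_3$, and we order the two factors by means of
$$
\Theta(\xi_1,\xi_3)=\sum_{K'<K}\phi(\xi_1/K)\phi(\xi_3/K')
+\frac12\sum_K\phi(\xi_1/K)\phi(\xi_3/K).
$$
Since $\Theta(\xi_1,\xi_3)+\Theta(\xi_3,\xi_1)=1$, it remains to prove that
\begin{equation}\label{bad}
\int_{s_0}^t\Lambda_{\Theta\chi_2b_2}(g,u,u,u)\,ds
\end{equation}
is negligible.

The four-wave resonance function $\Omega=\sum_{i=0}^3\omega(\zeta_i)$ may vanish.
However, after symmetrization the symbol in \eqref{bad} is divisible by $\Omega$
up to small errors. To see this, put
$$
\xi'=\xi_0+\xi_2,\qquad m'=\mu\Big(\frac{q_3-\xi_2q_2/\xi'}{\xi_1}\Big),\qquad
b_3'=-\frac{\xi_0\,m'}{\xi_1\xi_3}.
$$
The slope of $\zeta'=\zeta_0+\zeta_2$ is $k_0+\xi_2q_2/\xi'$. Applying \eqref{res}
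to $(\zeta_0,-\zeta',\zeta_2)$ and to $(\zeta',\zeta_1,\zeta_3)$, we get
$$
\Omega=-\frac{\xi_0\xi'}{b_2}+\frac{\xi'\xi_1\xi_3}{m'},\qquad\text{that is,}\qquad
\frac{b_2\,m'}{\xi'\xi_1\xi_3}\,\Omega=b_2+b_3' .
$$
Let $\Psi=\Theta\chi_2(1-\frac12\chi_3)\,\xi_2b_2\,m'/\xi'$. As $\Theta=1$ where
$\chi_2\chi_3\ne0$ and $|\xi_0|\sim N$, we obtain
\begin{equation}\label{split}
\Theta\chi_2b_2=-\Theta\chi_2(1-\chi_3)b_3'+\frac12\chi_2\chi_3(b_2-b_3')
+\frac{\Psi\,\Omega}{\xi_1\xi_2\xi_3}.
\end{equation}

We cut \eqref{split} smoothly into pieces on which $|\xi_i|\sim N_i$ and
$|q_3|\sim2^lN_1$, with $|q_3|\lesssim N_1$ when $l=0$. On such a piece
$$
R^{-1}\lesssim N_2\lesssim R,\qquad N_1\sim\max(N,N_3),\qquad
|\xi_2q_2/\xi'|\lesssim R^2\ll N .
$$
Also $|q_1|\lesssim2^lN_1$, because $\xi_1q_1+\xi_2q_2+\xi_3q_3=0$. We take the
widths
$$
w_2=RN,\qquad w_1=w_3=2^lN_1 .
$$
In the corresponding rescaled variables, the functions $\Theta$, $\chi_2$,
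$\chi_3$, $\xi_0/\xi_1$ and $4^lm'$ are bounded with all their derivatives. Each
derivative of $\xi_2b_2=\mu(q_2/\xi')$ costs at most a factor $R$. For given $N_3$
and $l$ there are $O(\log N)$ pieces, and
$\log\Gamma\lesssim\log N+l+|\log N_3|$.

\smallskip
\noindent{\bf The first term of \eqref{split}.}
Each piece is $4^{-l}$ times a bump, acting on $(g,u,u,V_{N_3})$. By \eqref{Ma}
with exponents $(2,2,\infty)$ it contributes $O(4^{-l}\nu_{N_3}\log\Gamma)$.
Because of the factor $1-\chi_3$, we have $N_3\gtrsim R$, or $N_3\lesssim1/R$, or
$2^l\gtrsim R$. The sum is $O(R^{-3/10}\log^CN)$.

\smallskip
\noindent{\bf The second term of \eqref{split}.}
The form $\Lambda(g,u,u,u)$ is symmetric in $\zeta_2$ and $\zeta_3$, so before
cutting we may replace $\chi_2\chi_3b_2$ by $\chi_2\chi_3b_3$. Now
$$
\xi_3(b_3-b_3')=\mu\Big(\frac{q_3}{\xi_0+\xi_3}\Big)
-\frac{\xi_0}{\xi_0+\xi_2+\xi_3}\,
\mu\Big(\frac{q_3-\xi_2q_2/\xi'}{\xi_0+\xi_2+\xi_3}\Big).
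$$
This is a smooth function of the variables $\xi_i/N$ and $q_i/N$. For
$|\xi_2|,|\xi_3|\lesssim R$ and $|q_2|,|q_3|\lesssim RN$, its derivatives are
bounded by powers of $R$, and it vanishes when $\xi_2=0$. Each of the
$O(\log^3N)$ pieces is therefore $R^CN^{-1}$ times a bump, acting on
$(g,u,u,V_{N_3})$. The same application of \eqref{Ma} gives a total of
$O(R^CN^{-1}\log^CN)$.

\smallskip
\noindent{\bf The third term of \eqref{split}.}
Up to sign, a piece contributes
$$
\int_{s_0}^t\Lambda_{i\sigma\Omega}(g,V_{N_1},V_{N_2},V_{N_3})\,ds,
$$
where $\sigma$, a localization of $\Psi$, is $R^CN^{-1}4^{-l}$ times a bump. We
integrate by parts in time as in \eqref{NF}. This produces the values of
$\Lambda_\sigma(g,V_{N_1},V_{N_2},V_{N_3})$ at $s_0$ and at $t$, and three time
integrals in which one $V_{N_i}$ is replaced by $P_{N_i}h$. We claim that, apart
from the factor $R^CN^{-1}4^{-l}$, each of these five terms is
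\begin{equation}\label{five}
O\big(R^C\,2^{l/2}\,\nu_{N_3}\log\Gamma\big).
\end{equation}
\begin{itemize}
\item Suppose that $h$ is in position $1$ or $2$, or in position $3$ with
$N_3\ge1$. In \eqref{Ma} we put $h$ in $L^1$ and the two other entries in
$L^\infty$. In the last case we use $\nu_{N_1}\lesssim\nu_{N_3}$.
\item Suppose that $h$ is in position $3$ and $N_3<1$. We take the exponents
$(2,\infty,2)$ and $r_3=1$. The bound is
$N^{-1}\nu_{N_2}N_3(2^lN)^{1/2}\log\Gamma$.
\item At $s=s_0$, the exponents $(2,2,\infty)$ give $N_1^{-1}N_2^{-1}\nu_{N_3}$.
\item At $s=t$, we expand $V_{N_2}(t)$ by \eqref{VN} and give the label $0$ to
$\zeta_2$. The new differences of slopes are $-q_2$, $q_1-q_2$ and $q_3-q_2$. With
the widths $RN$, $Rw_1$ and $Rw_3$, our bump is $R^C$ times a bump in the new
labelling. As in \eqref{B}, we get $R^C(R+\log\Gamma)\nu_{N_1}\nu_{N_3}$.
\end{itemize}
This proves \eqref{five}. Summing over the pieces, we find that the third term
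contributes $O(R^CN^{-1}\log^CN)$.

\smallskip
The exponents $C$ do not depend on $\delta$. So \eqref{bad} is negligible if
$\delta$ is small, and \eqref{gain} follows, bounded values of $N$ being covered
by \eqref{Wlow}. By \eqref{gain} and \eqref{Wlow}, the series $\sum W_N(t)$ and
$\sum\partial_xW_N(t)$ converge uniformly. We conclude as in the proof of Theorem
\ref{every}. The proof of Theorem \ref{kp2} is complete. \qed

\section{KP-BBM type equations}
Let $c\ge0$ be even and locally bounded, and consider
\begin{equation}\label{bbm}
(u_t+u_x+uu_x+Lu_t)_x+u_{yy}=0,\qquad u(0)=\varphi\in L^2(\R^2).
\end{equation}
Weak solutions are defined by \eqref{duh}, with
$\omega=-(\xi+\eta^2/\xi)/(1+c(\xi))$ and with $(I+L)^{-1}h$ in place of $h$. For
$c=|\xi|^\alpha$, the constraint is obtained in \cite{MST} on every line, for
solutions with more than $(\alpha+5)/2$ derivatives in $x$. On almost every line
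no derivative is needed.

\begin{theo}
A weak solution of \eqref{bbm} has zero mass for every $t\in(0,T]$ if
$\varphi\in L^{4/3,1}$, and for almost every $t$ if $\varphi\in L^{3/2,1}$.
\end{theo}

\begin{proof}
By Lemma \ref{crit} only $|\xi|\le2$ matters. In the Gaussian integral in $\eta$
and in the Strichartz estimate, $t$ is replaced by $t/(1+c(\xi))$, which is
comparable to $t$. The remaining factors are bounded functions of $\xi$, and they
were estimated in absolute value. Hence \eqref{TN}, the $L^4_tL^\infty_{x,y}$ bound
and the bound in \eqref{Wlow} hold for $N\le1$. The proofs of Theorem \ref{lin}
(i), (ii) and of Theorem \ref{nonlin} then apply.
\end{proof}

\section{Extensions}
Let now $y\in\R^2$, and replace $u_{yy}$ by $\Delta_yu$ in \eqref{eq}. In this
setting \cite{MST} treats the linear equation with $\alpha>1$. Our argument
covers all symbols, and also the nonlinear equation.

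\begin{theo}
Let $c$ be arbitrary and $\varphi\in L^2\cap L^{3/2,1}(\R^3)$. Then $S(t)\varphi$
has zero mass for every $t\ne0$. If $u$ is a weak solution which belongs to
$L^\infty(0,T;L^q(\R^3))$ for some $q>2$, then $u(t)$ has zero mass for every
$t\in(0,T]$.
\end{theo}

\begin{proof}
The Gaussian integral in $\eta\in\R^2$ has modulus comparable to $|\xi/t|$. The
first bound in \eqref{TN} becomes $N|t|^{-1}\|f\|_1$, and the second is unchanged.
For a ball $J\subset\R^2$ we thus have
$$
\|T_N(t)f\|_{L^2_y(J;L^\infty_x)}\lesssim N|t|^{-1}\K(|t|N^{-3/2},f).
$$
This is summable over $N\le1$ when $f\in L^{3/2,1}$. Next, $h$ is bounded in $L^p$
for some $p\in(1,2)$, so $\K(\rho,h(s))\lesssim\rho^\theta$ for some
$\theta\in(0,1)$. For $N\le1$ it follows that
$$
\|W_N(t)\|_{L^2_y(J;L^\infty_x)}\lesssim N^{2-3\theta/2}\int_0^t\tau^{\theta-1}d\tau
\lesssim N^{1/2}.
$$
Lemma \ref{crit}, whose proof does not depend on the dimension of $y$, gives the
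result.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} M.~J.~Ablowitz and J.~Villarroel, \emph{On the Kadomtsev-Petviashvili
equation and associated constraints}, Stud. Appl. Math. 85 (1991).
\bibitem{BIT} A.~Babin, A.~Ilyin and E.~Titi, \emph{On the regularization mechanism
for the periodic Korteweg-de Vries equation}, Comm. Pure Appl. Math. 64 (2011).
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces}, Springer, 1976.
\bibitem{BPP} M.~Boiti, F.~Pempinelli and A.~Pogrebkov, \emph{Solutions of the KPI
equation with smooth initial data}, Inverse Problems 10 (1994).
\bibitem{B} J.~Bourgain, \emph{On the Cauchy problem for the Kadomtsev-Petviashvili
equation}, Geom. Funct. Anal. 3 (1993).
\bibitem{C} X.~Chen, \emph{Scattering for the KP-II equation}, arXiv:2610.13753.
\bibitem{FS} A.~S.~Fokas and L.-Y.~Sung, \emph{The Cauchy problem for the
Kadomtsev-Petviashvili-I equation without the zero mass constraint}, Math. Proc.
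Cambridge Philos. Soc. 125 (1999).
\bibitem{H} M.~Hadac, \emph{Well-posedness for the Kadomtsev-Petviashvili II equation
and generalisations}, Trans. Amer. Math. Soc. 360 (2008), arXiv:math/0611197.
\bibitem{KP} B.~B.~Kadomtsev and V.~I.~Petviashvili, \emph{On the stability of
solitary waves in weakly dispersing media}, Soviet Phys. Dokl. 15 (1970).
\bibitem{KL} H.~Koch and J.~Li, \emph{Global well-posedness and scattering for small
data for the 3-d KP-II Cauchy problem}, arXiv:1608.06730.
\bibitem{LPS} F.~Linares, D.~Pilod and J.-C.~Saut, \emph{The Cauchy problem for the
fractional Kadomtsev-Petviashvili equations}, SIAM J. Math. Anal. 50 (2018),
arXiv:1705.09744.
\bibitem{MST} L.~Molinet, J.-C.~Saut and N.~Tzvetkov, \emph{Remarks on the mass
constraint for KP type equations}, SIAM J. Math. Anal. 39 (2007), arXiv:math/0603303.
\bibitem{Sa} J.-C.~Saut, \emph{Remarks on the generalized Kadomtsev-Petviashvili
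equations}, Indiana Univ. Math. J. 42 (1993).
\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein-Gordon
equations}, Comm. Pure Appl. Math. 38 (1985).
\bibitem{dS} A.-S.~de Suzzoni, \emph{On the use of normal forms in the propagation of
random waves}, arXiv:1307.0619.
\end{thebibliography}

\end{document}
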